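# Logarithmic differences of every order in the rows of the Boros–Moll triangle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $d_i(m)$ be the Boros–Moll coefficients and let $\Delta$ be the forward difference in $i$. Gu, Liu and Xie recently determined the signs of $\Delta^3\log d_i(m)$ and $\Delta^4\log d_i(m)$, settling conjectures of Zhao and of Chen and Gu. We treat all orders $r$. For even $r$, $\Delta^r\log d_i(m)$ is always negative, and it equals $(1+O(m^{-1/2}))\,\Delta^r\log\binom mi$ uniformly in $r$ and $i$. For odd $r$, it is positive to the left of the centre of the row and negative to the right. At the exact centre it is negative for small $r$, first becomes positive at $r\sim x_0\sqrt m$ for an explicitly defined constant $x_0$, and changes sign an unbounded number of times as $m\to\infty$. We also prove strict Hankel total positivity for all negative powers of a row, and extend the sign theorem to a family of Jacobi polynomials.

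## 1. Introduction

The Boros–Moll polynomial $P_m(x)=\sum_{i=0}^m d_i(m)x^i$ has coefficients
$$
d_i(m)=4^{-m}\sum_{j=i}^m2^j\binom{2m-2j}{m-j}\binom{m+j}{j}\binom ji .
$$
It is the Jacobi polynomial $P_m^{(a,-a)}$ with $a=m+\frac12$ [4]. We study
$$
\Delta^r\log d_i(m)=\sum_{j=0}^r(-1)^{r-j}\binom rj\log d_{i+j}(m),\qquad 0\le i\le m-r .
$$

### Known results

* **Order 2.** Kauers and Paule [7] proved Moll's log-concavity conjecture, $\Delta^2\log d_i(m)\le0$. Chen and Gu [5] gave two-sided bounds comparing this difference with $\Delta^2\log\binom mi$.
* **Order 3.** Zhao [14] conjectured that $\Delta^3\log d_i(m)$ is positive for $2i+3<m$ and negative for $2i+3\ge m$. Gu, Liu and Xie proved this [6, Theorem 1.2].
* **Order 4.** Chen and Gu [5] conjectured that the ratios $d_{i-1}(m)d_{i+1}(m)/d_i(m)^2$ form a log-concave sequence. Aravinda [2] proved this for large $m$. The main theorem of Gu, Liu and Xie [6, Theorem 1.1] gives $\Delta^4\log d_i(m)<0$ for all $m\ge4$ and $0\le i\le m-4$.

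To my knowledge, no such sign theorem was known for any order $r\ge5$. The all-order and total positivity results of [6] concern the other variable, $m$. The infinite log-concavity theorem of [12, 13] concerns iterates of $a_i\mapsto a_i^2-a_{i-1}a_{i+1}$, which is a different property.

### New results

**Theorem 1 (signs).** *Let $1\le r\le m$ and $0\le i\le m-r$.*

1. *If $r$ is even, then $\Delta^r\log d_i(m)<0$.*
2. *If $r$ is odd, then $\Delta^r\log d_i(m)>0$ for $2i+r<m$, and $\Delta^r\log d_i(m)<0$ for $2i+r>m$.*

Write $(\mathcal Ra)_i=a_{i+1}/a_i$. Part 1 says that every even iterate $\mathcal R^{2j}$ of a row is strictly log-concave. The case $j=0$ is Moll's conjecture, and $j=1$ is the Chen–Gu conjecture.

**Theorem 2 (size).** *Let $r\ge2$ be even and $0\le i\le m-r$. Then*
$$
1-\frac1{\sqrt{m+3/4}}<\frac{\Delta^r\log d_i(m)}{\Delta^r\log\binom mi}<1+\frac4{\sqrt{m+3/4}},
$$
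*where the upper bound is asserted for $m\ge16$. The uniform error $O(m^{-1/2})$ cannot be replaced by $o(m^{-1/2})$.*

Theorem 1 omits only the central differences
$$
C_r(m)=\Delta^r\log d_i(m)\big|_{i=(m-r)/2},\qquad r\le m,\quad r,m\text{ odd}.
$$
By [6, Theorem 1.2], $C_3(m)<0$ for every odd $m\ge3$. This does not persist to all orders. Let $K$ be the $C^1$ solution on $[0,\infty)$ of
$$
K'(x)=-2xK(x)-2\int_0^xK(u)K(x-u)\,du,\qquad K(0)=\tfrac12 . \tag{1}
$$
In Section 5 we show that $K$ exists, is unique, and takes both signs on every half-line. Let $x_0$ be its least positive zero. The Taylor series of $K$ gives $x_0\approx1.45$; this numerical value is not used in any proof.

**Theorem 3 (the centre).** *Let $r$ and $m$ be odd.*

1. *If $m\ge2r(r+1)$, then $C_r(m)<0$.*
2. *For $r<m$ put $Z_r(m)=\Delta^r\log i\,\big|_{i=(m-r)/2}>0$. For each fixed $X>0$,*
$$
\max_{r\le X\sqrt m}\left|\frac{C_r(m)}{Z_r(m)}+K\!\left(\frac r{\sqrt m}\right)\right|\longrightarrow0\qquad(m\to\infty).
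$$
3. *As $m\to\infty$, the least $r$ with $C_r(m)>0$ is $(x_0+o(1))\sqrt m$, and the number of sign changes in $C_1(m),C_3(m),\dots,C_m(m)$ tends to infinity.*

The last theorem gives a continuous and more general form of Theorem 1. Its hypothesis holds for $a=m+\frac12$ and every $m\ge1$.

**Theorem 4.** *Let $m\ge1$ be an integer and let $m<a\le\sqrt{m(m+2)}$. There is a constant $A>0$ such that*
$$
D(s)=\frac{A}{\Gamma(s+1)\Gamma(m-s+1)}\int_0^1v^{a-m-1}(1-v)^{m+s}(1+v)^{m-s}\,dv,\qquad -1<s<m+1,
$$
*satisfies $P_m^{(a,-a)}(x)=\sum_{i=0}^mD(i)x^i$. Moreover:*

1. *Theorem 1 holds with $D(i)$ in place of $d_i(m)$.*
2. *For even $r\ge2$, $(\log D)^{(r)}<0$ on $(-1,m+1)$. For odd $r$, $(\log D)^{(r)}$ has exactly one zero there, and it lies in $(\frac{m-1}2,\frac{m+1}2)$.*
3. *Let $\tau>0$, $x_1<\dots<x_n$ and $y_1<\dots<y_n$, with all $x_j+y_l\in(-1,m+1)$. Then $\det[D(x_j+y_l)^{-\tau}]_{j,l=1}^n>0$.*

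In particular, every minor of the Hankel array $[d_{j+l}(m)^{-\tau}]$ whose entries are all defined is positive.

### Method

We start from the integral for $d_i(m)/\binom mi$ due to Xie and Zhang [12] and Xie, Zhang and Zhang [13]. Gu, Liu and Xie [6] estimate its third and fourth cumulants by moment inequalities. For differences in $m$ they use a Laplace kernel of constant sign.

We construct a Laplace kernel $k(t)$ for the variable $i$. For large $m$ it changes sign, so we need bounds on both sides. In the Boros–Moll case we prove
$$
-\tfrac12\le k(t)\le e^{-t\sqrt{m+3/4}} .
$$
The upper bound comes from a Bernstein function, and the lower bound from a function with nonnegative real part. Together they control all orders at once.

## 2. The kernel

In Sections 2 and 3, $m$ and $a$ are as in Theorem 4. Put
$$
\alpha=a-m\in(0,1),\qquad c=\sqrt{(1-\alpha)(2m+1+\alpha)}=\sqrt{(m+1)^2-a^2}.
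$$
The hypothesis on $a$ gives $1\le c<m+1$. In the Boros–Moll case, $\alpha=\frac12$ and $c=\sqrt{m+3/4}$.

We use two classical facts.

**(B)** A function on $(0,\infty)$ is completely monotone if and only if it is the Laplace transform of a positive measure on $[0,\infty)$. Products of completely monotone functions are completely monotone. If $\phi>0$ is a Bernstein function, meaning that $\phi'$ is completely monotone, then $1/\phi$ is completely monotone. See [10, Theorem 1.4, Corollary 1.6, Theorem 3.7].

**(N)** Suppose $L$ is holomorphic with $\operatorname{Re}L\ge0$ on $\operatorname{Re}s>0$, and $sL(s)\to\alpha$ as $s\to+\infty$ along the real axis. Then $L(s)=\int_{\mathbb R}(s+\mathrm iy)^{-1}d\mu(y)$ for a positive measure $\mu$ of mass $\alpha$. This is Nevanlinna's representation [1, Ch. 3, §1], applied to $z\mapsto\mathrm iL(-\mathrm iz)$.

### 2.1. The integral

Define
$$
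\omega(t)=\sinh(t/2)^{\alpha-1}\cosh(t/2)^{-2m-1-\alpha},\qquad M(s)=\int_0^\infty e^{-st}\omega(t)\,dt .
$$
The function $M$ is holomorphic for $\operatorname{Re}s>-m-1$. With $v=\tanh(t/2)$ we have
$$
\omega=v^{\alpha-1}(1-v^2)^{m+1},\qquad e^{-t}=\frac{1-v}{1+v},\qquad \frac{dv}{dt}=\frac{1-v^2}2 .
$$
Therefore
$$
M(s)=2\int_0^1v^{\alpha-1}(1-v)^{m+s}(1+v)^{m-s}\,dv .
$$
By the binomial theorem and Euler's integral,
$$
\begin{aligned}
\sum_{i=0}^m\binom miM(i)x^i&=2\int_0^1v^{\alpha-1}(1-v)^m\big(1+x-v(x-1)\big)^m\,dv\\
&=2B(\alpha,m+1)\,(1+x)^m\,{}_2F_1\!\left(-m,\alpha;a+1;\frac{x-1}{x+1}\right).
\end{aligned}
$$
By [8, (18.5.8)], this is a positive multiple of $P_m^{(a,-a)}(x)$. This proves the first assertion of Theorem 4, with $D(s)$ a positive constant times $\binom msM(s)$.

For real $s>-m-1$, put
$$
F(s)=\log M(s),\qquad g(s)=-F'(s)>0 .
$$
As $t\to0$,
$$
\omega(t)=(t/2)^{\alpha-1}\big(1-bt^2+O(t^4)\big),\qquad b=\frac{1-\alpha}{24}+\frac{2m+1+\alpha}8 .
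$$
Watson's lemma, applied to $M$ and to $-M'$, gives
$$
g(s)=\frac\alpha s-\frac{2b\,\alpha(\alpha+1)}{s^3}+O(s^{-5})\qquad(s\to+\infty). \tag{2}
$$

### 2.2. Two positivity properties

**Lemma 5.** *The function $\phi(z)=zM(z-c)$ is a Bernstein function, and $M(s)\ne0$ for $\operatorname{Re}s>-c$.*

*Proof.* By the arithmetic–geometric mean inequality,
$$
-\frac{\omega'(t)}{\omega(t)}=\frac{1-\alpha}2\coth\frac t2+\frac{2m+1+\alpha}2\tanh\frac t2\ \ge\ c .
$$
Hence $W(t)=e^{ct}\omega(t)$ is nonincreasing. It is integrable near $0$, and it tends to $0$ at infinity because $c<m+1$. Thus $W(t)=\int_t^\infty p(x)\,dx$ with $p=-W'\ge0$. For $\operatorname{Re}z>0$, Fubini's theorem gives
$$
\phi(z)=z\int_0^\infty e^{-zt}W(t)\,dt=\int_0^\infty(1-e^{-zx})\,p(x)\,dx .
$$
So $\phi'$ is completely monotone on $(0,\infty)$, and $\operatorname{Re}\phi(z)>0$ for $\operatorname{Re}z>0$. ∎

In particular, $F$ extends holomorphically to $\operatorname{Re}s>-c$.

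**Lemma 6.** *If $\operatorname{Re}s>0$, then $|M(s-\frac12)|\ge|M(s+\frac12)|$.*

*Proof.* We use the standard telescoping (Green's identity) argument for three-term recurrences. Let $\sigma=\operatorname{Re}s$ and $v=\tanh(t/2)$. For $n\ge0$ put
$$
J_n=\int_0^\infty e^{-st}v^{n+\alpha-1}(1-v^2)^{m+1/2}\,dt,\qquad R_n=\operatorname{Re}\big(J_n\overline{J_{n+1}}\big).
$$
Since $e^{\pm t/2}=(1\pm v)(1-v^2)^{-1/2}$, we have $M(s\mp\frac12)=J_0\pm J_1$. Hence
$$
|M(s-\tfrac12)|^2-|M(s+\tfrac12)|^2=4R_0 .
$$

The function $e^{-st}v^{n+\alpha}(1-v^2)^{m+1/2}$ vanishes at $t=0$ and at $t=\infty$. Integrating its derivative gives
$$
(n+\alpha)J_n=2sJ_{n+1}+(n+\alpha+2m+1)J_{n+2}.
$$
Multiply by $\overline{J_{n+1}}$ and take real parts:
$$
(n+\alpha)R_n=2\sigma|J_{n+1}|^2+(n+\alpha+2m+1)R_{n+1}.
$$
With $w_n=\prod_{j=0}^{2m}(n+\alpha+j)$, this yields $w_nR_n\ge w_{n+1}R_{n+1}$.

On the other hand,
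$$
|J_n|\le2\int_0^1v^{n+\alpha-1}(1-v)^{m-\frac12+\sigma}(1+v)^{m-\frac12-\sigma}dv\le2^{m+1}B\big(n+\alpha,\,m+\tfrac12+\sigma\big).
$$
The right side is $O(n^{-m-1/2-\sigma})$ as $n\to\infty$. Therefore $w_nR_n=O(n^{-2\sigma})\to0$. A nonincreasing sequence with limit $0$ is nonnegative, so $R_0\ge0$. ∎

### 2.3. Construction of the kernel

**Proposition 7.** *There is a positive measure $\rho$ on $\mathbb R$ of mass $\alpha$ such that the continuous function $k(t)=\int\cos(ty)\,d\rho(y)$ satisfies*
$$
g(s)=\int_0^\infty e^{-st}k(t)\,dt\qquad(s>-c), \tag{3}
$$
*with absolute convergence. Moreover,*
$$
k(0)=\alpha,\qquad |k(t)|\le\alpha,\qquad k(t)\le e^{-ct}\qquad(t\ge0). \tag{4}
$$

*Proof.* **Step 1: definition of $k$.** Let $L(s)=F(s-\frac12)-F(s+\frac12)$. By Lemma 5 and $c\ge1$, $L$ is holomorphic for $\operatorname{Re}s>0$. By Lemma 6, $\operatorname{Re}L\ge0$ there. For real $s$ we have $L(s)=\int_{-1/2}^{1/2}g(s+u)\,du$, so (2) gives $sL(s)\to\alpha$.

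Apply (N) and take real parts. For $s>0$,
$$
L(s)=\int\frac{s\,d\mu(y)}{s^2+y^2}=\int_0^\infty e^{-st}\ell(t)\,dt,\qquad \ell(t)=\int\cos(ty)\,d\mu(y).
$$
The symmetric logistic probability density $\frac\pi2\cosh(\pi y)^{-2}$ has characteristic function $\frac{t/2}{\sinh(t/2)}$. Let $\rho$ be its convolution with $\mu$. Then $\rho$ has mass $\alpha$, and
$$
k(t)=\int\cos(ty)\,d\rho(y)=\frac{t/2}{\sinh(t/2)}\,\ell(t).
$$
The first two assertions in (4) follow.

**Step 2: formula (3) for $s>0$.** Let $\tilde g$ be the Laplace transform of $k$ on $(0,\infty)$. For $s>\frac12$,
$$
\int_{-1/2}^{1/2}\tilde g(s+u)\,du=\int_0^\infty e^{-st}\ell(t)\,dt=L(s)=\int_{-1/2}^{1/2}g(s+u)\,du .
$$
Differentiating in $s$ shows that $g-\tilde g$ has period $1$ on $(0,\infty)$. It also tends to $0$ at infinity. Hence $g=\tilde g$ on $(0,\infty)$.

**Step 3: the upper bound.** By Lemma 5 and (B), the function $\phi'/\phi=\phi'\cdot(1/\phi)$ is completely monotone. So there is a positive measure $\nu$ with
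$$
\frac1z-g(z-c)=\frac{\phi'(z)}{\phi(z)}=\int_{[0,\infty)}e^{-zt}\,d\nu(t)\qquad(z>0). \tag{5}
$$
For $z>c$, Step 2 shows that the left side equals $\int_0^\infty e^{-zt}(1-e^{ct}k(t))\,dt$. Uniqueness of Laplace transforms gives
$$
d\nu(t)=(1-e^{ct}k(t))\,dt .
$$
Since $\nu\ge0$ and $k$ is continuous, $k(t)\le e^{-ct}$ for all $t\ge0$. Finally, the integral in (5) converges for every $z>0$. Subtracting it from $1/z=\int_0^\infty e^{-zt}dt$ proves (3), with absolute convergence, for every $s>-c$. ∎

## 3. Proofs of Theorems 1 and 4

Let $\psi=\Gamma'/\Gamma$. For $x,y>-1$, the digamma integral [8, (5.9.16)] gives
$$
\psi(y+1)-\psi(x+1)=\int_0^\infty\frac{e^{-xt}-e^{-yt}}{e^t-1}\,dt .
$$
Since $c\ge1$, we can combine this with (3) on the whole interval $-1<s<m+1$:
$$
(\log D)'(s)=\int_0^\infty\left(\frac{e^{-st}-e^{-(m-s)t}}{e^t-1}-e^{-st}k(t)\right)dt .
$$
Define
$$
B_{r,\delta}(t)=\frac{1+(-1)^re^{-\delta t}}{e^t-1}.
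$$
Laplace integrals may be differentiated inside their open intervals of convergence. Hence for every $r\ge1$,
$$
(-1)^{r-1}(\log D)^{(r)}(s)=\int_0^\infty t^{r-1}e^{-st}\big(B_{r,\delta}(t)-k(t)\big)\,dt,\qquad \delta=m-2s. \tag{6}
$$

For smooth $f$ we have
$$
\Delta^rf(i)=\int_{[0,1]^r}f^{(r)}(i+u_1+\dots+u_r)\,du . \tag{7}
$$
The integral of $e^{-t\sum u_j}$ over the cube is $((1-e^{-t})/t)^r$. The integral of $e^{t\sum u_j}$ is $e^{rt}$ times this. So for $0\le i\le m-r$,
$$
(-1)^{r-1}\Delta^r\log D(i)=\int_0^\infty\frac{(1-e^{-t})^r}t\,e^{-it}\big(B_{r,\delta}(t)-k(t)\big)\,dt,\qquad \delta=m-2i-r. \tag{8}
$$
With $k$ omitted, the same integral equals $(-1)^{r-1}\Delta^r\log\binom mi$.

**The signs.** By (4), we have $-1<k(t)\le e^{-t}$ for all $t>0$. Since $k(0)<1$, the upper inequality is strict for small $t$. There are three cases.

* If $r$ is even, then $B_{r,\delta}(t)>\dfrac1{e^t-1}>e^{-t}\ge k(t)$.
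* If $r$ is odd and $\delta\ge1$, then $B_{r,\delta}(t)\ge\dfrac{1-e^{-t}}{e^t-1}=e^{-t}\ge k(t)$, strictly for small $t$.
* If $r$ is odd and $\delta\le-1$, then $B_{r,\delta}(t)\le\dfrac{1-e^{t}}{e^t-1}=-1<k(t)$.

The integrals in (6) and (8) are therefore positive in the first two cases and negative in the third. In (8), $\delta$ is an integer. This proves Theorem 4(1), and hence Theorem 1.

By (6), every derivative of $\log D$ of even order $r\ge2$ is negative. Every derivative of odd order is therefore strictly decreasing. By (6) again, it is positive at $\frac{m-1}2$ and negative at $\frac{m+1}2$. This proves Theorem 4(2).

**Total positivity.** Let $\Pi$ be the positive measure on $\mathbb R\setminus\{0\}$ with density
$$
\frac1u\left(\frac1{e^u-1}-k(u)\right)\quad(u>0),\qquad \frac{e^{-m|u|}}{|u|\,(e^{|u|}-1)}\quad(u<0).
$$
Formula (6) with $r=2$ reads
$$
-(\log D)''(s)=\int u^2e^{-su}\,d\Pi(u),\qquad -1<s<m+1 .
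$$
In particular $\int u^2\,d\Pi<\infty$, so $\Pi$ is a Lévy measure. Integrating twice, with $\gamma=(\log D)'(0)$, gives
$$
\log\frac{D(0)}{D(s)}=-\gamma s+\int(e^{-su}-1+su)\,d\Pi(u).
$$
The Lévy–Khintchine formula remains valid for real exponential moments whenever its integral converges [9, Theorems 8.1 and 25.17]. Hence for each $\tau>0$ there is an infinitely divisible probability measure $\pi_\tau$, with Lévy measure $\tau\Pi$, such that
$$
D(s)^{-\tau}=D(0)^{-\tau}\int_{\mathbb R}e^{-su}\,d\pi_\tau(u),\qquad-1<s<m+1 .
$$
An infinitely divisible law that is not a point mass has unbounded support [9, Corollary 24.4]. This applies to $\pi_\tau$ because $\Pi\neq0$.

Andréief's identity now gives
$$
\det[D(x_j+y_l)^{-\tau}]=D(0)^{-n\tau}\int_{u_1>\dots>u_n}\det[e^{-x_ju_q}]_{j,q}\,\det[e^{-y_lu_q}]_{l,q}\prod_{q=1}^nd\pi_\tau(u_q).
$$
Both determinants in the integrand are positive, because the kernel $e^{xy}$ is strictly totally positive. The region of integration has positive measure, because $\pi_\tau$ has infinite support. This proves Theorem 4(3). ∎

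## 4. Proof of Theorem 2

From now on $\alpha=\frac12$ and $c=\sqrt{m+3/4}$.

**Lemma 8.** *For $t\ge0$,*
$$
k(t)\ge\frac12-\frac{6m+5}{32}\,t^2,\qquad |k'(t)|\le\frac c2,\qquad k(t)>-e^{-ct/4}.
$$

*Proof.* For $s>0$, (3) gives $g(s)=\int s\,(s^2+y^2)^{-1}d\rho(y)$. Here $b=(6m+5)/24$, so monotone convergence and (2) give
$$
\int y^2\,d\rho(y)=\lim_{s\to\infty}s^2\left(\tfrac12-sg(s)\right)=\frac{6m+5}{16}.
$$
The first bound follows from $\cos x\ge1-x^2/2$. The second follows from the Cauchy–Schwarz inequality:
$$
|k'(t)|\le\int|y|\,d\rho(y)\le\sqrt{\frac{6m+5}{32}}\le\frac c2 .
$$

For the third bound, put $f(t)=e^{-ct}-k(t)\ge0$. By (3) at $s=-c/2$,
$$
\int_0^\infty e^{ct/2}f(t)\,dt=\frac2c-g(-c/2)<\frac2c .
$$
Suppose that $k(t_0)=-\eta<0$ for some $t_0>0$. The bound on $k'$ and $k(0)>0$ imply $t_0>2\eta/c$. The bound on $k'$ also gives $f(t_0+u)\ge\eta-\frac c2|u|$ for $|u|\le2\eta/c$. Pairing $u$ with $-u$ and using $\cosh\ge1$, we get
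$$
\frac2c>\int_{-2\eta/c}^{2\eta/c}e^{c(t_0+u)/2}\Big(\eta-\frac c2|u|\Big)\,du\ge e^{ct_0/2}\,\frac{2\eta^2}c .
$$
Hence $\eta<e^{-ct_0/4}$. ∎

By (3) and the first bound of Lemma 8, for $r\ge1$ and $\lambda>0$,
$$
(-1)^rF^{(r)}(\lambda)=\int_0^\infty t^{r-1}e^{-\lambda t}k(t)\,dt\ \ge\ \frac{(r-1)!}{\lambda^r}\left(\frac12-\frac{r(r+1)(6m+5)}{32\lambda^2}\right). \tag{9}
$$

*Proof of Theorem 2.* Let $r$ be even. For $\theta\ge1$, Bernoulli's inequality gives $e^{\theta t}>\theta(e^t-1)$. Hence $e^{-\theta t}<B_{r,\delta}(t)/\theta$ for $t>0$.

Take $\theta=c$ and use (4). When $m\ge16$, also take $\theta=c/4\ge1$ and use Lemma 8. We obtain
$$
-\frac4c\,B_{r,\delta}(t)<k(t)<\frac1c\,B_{r,\delta}(t),
$$
where the left inequality requires $m\ge16$. Substituting into (8) and comparing with the binomial version of (8) proves both bounds.

For optimality, let $r=2$, $i=\lceil3\sqrt m\,\rceil$ and $m\to\infty$. By (9), $F''(\lambda)\ge1/(4\lambda^2)$ for $\lambda\ge i$. So $\Delta^2F(i)\ge1/(4(i+2)^2)$ by (7). Also
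$$
-\Delta^2\log\binom mi=\log\frac{i+2}{i+1}+\log\frac{m-i}{m-i-1}\sim\frac1i .
$$
Consequently,
$$
1-\frac{\Delta^2\log d_i(m)}{\Delta^2\log\binom mi}=\frac{\Delta^2F(i)}{-\Delta^2\log\binom mi}\ge\frac{1+o(1)}{12\sqrt m}.\qquad∎
$$

## 5. The central differences

We now write $k_m$, $g_m$ and $\omega_m$ to show the dependence on $m$. Put
$$
K_m(x)=k_m(2x/\sqrt m).
$$

**Lemma 9.** *Equation (1) has a unique $C^1$ solution $K$, and $K_m\to K$ locally uniformly on $[0,\infty)$. The function $K$ takes both signs on every half-line $[X,\infty)$. At its least positive zero, $K'(x_0)<0$.*

*Proof.* **Convergence.** By (4) and Lemma 8, $|K_m|\le\frac12$ and $|K_m'|\le c/\sqrt m\le2$. Put
$$
\Omega_m(x)=m^{-1/4}\omega_m\!\left(\frac{2x}{\sqrt m}\right)=\left(\sqrt m\sinh\frac x{\sqrt m}\right)^{-1/2}\left(\cosh\frac x{\sqrt m}\right)^{-2m-3/2}.
$$
Then $0<\Omega_m(x)\le x^{-1/2}$, and $\Omega_m(x)\to x^{-1/2}e^{-x^2}$ pointwise. Define the entire function $N$ and the meromorphic function $G$ by
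$$
N(z)=\int_0^\infty x^{-1/2}e^{-x^2-zx}\,dx,\qquad G=-N'/N .
$$
For $z>0$, formula (3) and dominated convergence give
$$
\int_0^\infty e^{-zx}K_m(x)\,dx=\frac{\sqrt m}2\,g_m\!\left(\frac{z\sqrt m}2\right)=\frac{\int_0^\infty xe^{-zx}\Omega_m(x)\,dx}{\int_0^\infty e^{-zx}\Omega_m(x)\,dx}\longrightarrow G(z).
$$
By the Arzelà–Ascoli theorem, every subsequence of $(K_m)$ has a locally uniformly convergent subsequence. Every such limit has Laplace transform $G$, so all the limits coincide. Thus $K_m\to K$ locally uniformly, where $K$ is continuous, $|K|\le\frac12$, $K(0)=\frac12$, and $K$ has Laplace transform $G$.

**The equation.** Integrating the $x$-derivative of $x^{1/2}e^{-x^2-zx}$ gives $\frac12N+zN'-2N''=0$. Since $N''/N=G^2-G'$, it follows that
$$
zG-\tfrac12=2G'-2G^2 .
$$
This is the classical Riccati equation for a ratio of parabolic cylinder functions. The same ratio occurs in the theory of associated Hermite polynomials [3].

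Divide by $z$ and invert the Laplace transform. With $*$ denoting convolution on $[0,\infty)$, we get
$$
K(x)=\tfrac12-\int_0^x\big(2uK(u)+2(K*K)(u)\big)\,du .
$$
So $K$ is $C^1$ and solves (1). On any bounded interval, the difference $E$ of two solutions satisfies $E(0)=0$ and $|E'(x)|\le\text{const}\cdot\max_{[0,x]}|E|$. Gronwall's inequality gives uniqueness.

**Oscillation.** We use Landau's theorem [11, Ch. II, Theorem 5b]: if a function is eventually of one sign and its Laplace integral has a finite abscissa of convergence, then that real point is a singularity of the transform.

Suppose that $K\ge0$ on some half-line, or that $K\le0$ on some half-line. Since $N>0$ on $\mathbb R$, the function $G$ has no real singularity. By Landau's theorem, the Laplace integral of $K$ converges everywhere. So $G$ is entire, and $N$ has no zeros.

The inequality $|z|x\le(|z|^2+x^2)/2$ gives $N(z)=O(e^{|z|^2/2})$. By Hadamard's factorization theorem, $N$ is the exponential of a polynomial. Hence $G$ is a polynomial. This contradicts $0<G(z)\le1/(2z)$ for $z>0$.

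Thus $K$ takes both signs on every half-line, and $x_0$ exists. Since $K>0$ on $[0,x_0)$, equation (1) gives $K'(x_0)=-2(K*K)(x_0)<0$. ∎

*Proof of Theorem 3.* Let $i=(m-r)/2$. Then $\delta=0$ in (8), and $r$ is odd, so the binomial contribution vanishes. Write $\lambda=i+u_1+\dots+u_r$. By (7),
$$
-C_r(m)=\int_{[0,1]^r}\big(-F^{(r)}(\lambda)\big)\,du,\qquad Z_r(m)=\int_{[0,1]^r}\frac{(r-1)!}{\lambda^r}\,du . \tag{10}
$$

**Part 1.** For $r=1$, use $-F'=g>0$. Let $r\ge3$ and $m\ge2r(r+1)$. Since $m$ is odd, $r(r+1)\le(m-1)/2$. Also $r\le m/8$, so $\lambda\ge i\ge7m/16$. Hence
$$
r(r+1)(6m+5)\le\tfrac12(m-1)(6m+5)<3m^2<\tfrac{49}{16}m^2\le16\lambda^2 .
$$
By (9), the first integrand in (10) is positive. So $C_r(m)<0$.

**Part 2.** Let $T_\lambda$ have the gamma distribution with shape $r$ and rate $\lambda$. Its mean is $r/\lambda$ and its standard deviation is $\sqrt r/\lambda$. The identity in (9) says
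$$
-F^{(r)}(\lambda)=\frac{(r-1)!}{\lambda^r}\,\mathbb E\,k_m(T_\lambda).
$$
By (10), $-C_r(m)/Z_r(m)$ is therefore a weighted average of the numbers $\mathbb E\,k_m(T_\lambda)$, over values of $\lambda$ with $|2\lambda-m|\le r$.

For these $\lambda$ and for $r\le X\sqrt m$, Lemma 8 gives
$$
\left|\mathbb E\,k_m(T_\lambda)-k_m\!\left(\frac{2r}m\right)\right|\le\frac c2\left(\frac{\sqrt r}\lambda+\left|\frac r\lambda-\frac{2r}m\right|\right)\le\frac{c\,(\sqrt r+r^2/m)}{m-r}=O_X(m^{-1/4}).
$$
Finally, $k_m(2r/m)=K_m(r/\sqrt m)$, and $K_m\to K$ uniformly on $[0,X]$. This proves part 2.

**Part 3.** Fix a small $\varepsilon>0$. The function $K$ has a positive minimum on $[0,x_0-\varepsilon]$, and $K(x_0+\varepsilon)<0$ by Lemma 9. By part 2, for all large odd $m$ we have $C_r(m)<0$ for every odd $r\le(x_0-\varepsilon)\sqrt m$. We also have $C_r(m)>0$ for an odd $r$ nearest to $(x_0+\varepsilon)\sqrt m$. Letting $\varepsilon\to0$ proves the first assertion.

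Given $n$, Lemma 9 provides points $0<\xi_0<\dots<\xi_n$ at which $K$ has strictly alternating signs. Let $r_j$ be an odd integer nearest to $\xi_j\sqrt m$. By part 2, the numbers $C_{r_0}(m),\dots,C_{r_n}(m)$ alternate in sign for all large odd $m$. Since $n$ is arbitrary, the number of sign changes tends to infinity. ∎

## References

1. N. I. Akhiezer, *The Classical Moment Problem and Some Related Questions in Analysis*, Oliver & Boyd, 1965.
2. H. Aravinda, *On two conjectures related to the Boros–Moll sequences*, arXiv:2609.10234.
3. R. Askey and J. Wimp, *Associated Laguerre and Hermite polynomials*, Proc. Roy. Soc. Edinburgh Sect. A 96 (1984), 15–37.
4. G. Boros and V. H. Moll, *The double square root, Jacobi polynomials and Ramanujan's Master Theorem*, J. Comput. Appl. Math. 130 (2001), 337–344.
5. W. Y. C. Chen and C. C. Y. Gu, *The reverse ultra log-concavity of the Boros–Moll polynomials*, Proc. Amer. Math. Soc. 137 (2009), 3991–3998.
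6. C. C. Y. Gu, Y. Liu and M. H. Y. Xie, *Inequalities for higher-order logarithmic differences of Boros–Moll coefficients*, arXiv:2610.25381.
7. M. Kauers and P. Paule, *A computer proof of Moll's log-concavity conjecture*, Proc. Amer. Math. Soc. 135 (2007), 3847–3856.
8. *NIST Digital Library of Mathematical Functions*, https://dlmf.nist.gov.
9. K. Sato, *Lévy Processes and Infinitely Divisible Distributions*, Cambridge University Press, 1999.
10. R. L. Schilling, R. Song and Z. Vondraček, *Bernstein Functions: Theory and Applications*, 2nd ed., De Gruyter, 2012.
11. D. V. Widder, *The Laplace Transform*, Princeton University Press, 1941.
12. M. H. Y. Xie and P. B. Zhang, *Infinite log-concavity of the Boros–Moll sequences*, arXiv:2609.20653.
13. M. H. Y. Xie, C. X. T. Zhang and P. B. Zhang, *A unified approach to infinite log-concavity of combinatorial sequences*, arXiv:2610.12237.
14. J. J. Y. Zhao, *The extended reverse ultra log-concavity of transposed Boros–Moll sequences*, arXiv:2406.13790.
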